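# Spatial structure of anomalously localized states in wires with an arbitrary number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure of anomalously localized states (ALS) in a disordered wire is determined for any number $N$ of channels and for all three Wigner–Dyson classes, without use of the $\sigma$-model. For an isotropic wire of arbitrary length we find the complete distribution of the eigenfunction intensity profile. It describes the ALS at all amplitudes and distances, including the ballistic range, where the tail of the amplitude distribution changes from a stretched exponential to an exponential. We then drop isotropy. For a wide class of white-noise wires we prove that states of extreme intensity retain the saddle-point profile, while their probability is fixed by the most strongly backscattered mode instead of the localization length. We also find the optimal states for all inverse participation ratios, and show that strong point scatterers produce a log-normal tail.

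## I. Introduction

A disordered conductor contains rare eigenstates that are much more concentrated than typical ones. Altshuler, Kravtsov and Lerner [1] connected these anomalously localized states (ALS) with the long tails of mesoscopic distribution functions. Muzykantskii and Khmelnitskii [2] and Fal'ko and Efetov [3] obtained such tails from saddle points of the supersymmetric $\sigma$-model, and suggested that the saddle point depicts the state itself.

Mirlin [4] confirmed this for a thick wire, where the $\sigma$-model is solvable [5]. He computed the mean intensity, and its higher moments, for a state with a prescribed large amplitude at one point. The envelope in this limit is also described by a Liouville field theory [6], and the mean profile has been compared with exact diagonalization [7]. These results require $N\to\infty$ and a state wider than the mean free path $l$. When shorter scales matter, the $\sigma$-model tails are unreliable [8].

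The opposite case of one channel is solved as well. Its amplitude distribution is known [9–11], and Rifkind and Virág [12] proved that the envelope is the exponential of a Brownian motion with drift (see also [13]). Recent work gives a limit law for eigenvector profiles of critical band matrices [14], and the density of states and Lyapunov exponents of $N$-channel white-noise wires [15]. To our knowledge, neither the eigenfunction distribution nor the ALS has been found for $1<N<\infty$.

This paper solves that problem. Section II defines the model and recalls the known results. In Sec. III we show that the logarithm of the intensity in any isotropic wire has independent increments. For weak scatterers it is exactly a Brownian motion with drift, for every $N$, symmetry class and length, Eqs. (3.4) and (3.5). For a long wire this yields the amplitude distribution (3.8), a sample-by-sample formula (3.12) for the ALS, and the diffusive-to-ballistic crossover (3.15).

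Section IV treats wires without isotropy, for which no exact solution is available. We prove the sharp tail (4.2) and the limiting shape (4.3) of the ALS. In Sec. V we represent the intensity by a Gaussian process and obtain the optimal state for every inverse participation ratio. Section VI discusses strong scatterers and the limits of validity, and Sec. VII is a summary.

## II. Model of the wire and overview of known results

The wire occupies $-L_-\le x\le L_+$, with $L_\pm>0$ and $L=L_-+L_+$. It has cross-section $S$ and carries $N$ channels of unit velocity. The amplitudes of the cosine and sine waves in these channels form a column $\psi(x)$ with $2N$ entries. They are real, complex or quaternion for $\beta=1,2,4$; a Kramers pair counts as one state. The wave equation, in the Stratonovich sense, is

$$d\psi=J(E-V_0)\psi\,dx+dX\circ\psi,\qquad J=\begin{pmatrix}0&-1_N\\ 1_N&0\end{pmatrix}.\tag{2.1}$$

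Here $V_0$ is a fixed Hermitian matrix. The disorder $X(x)$ is a centered Brownian motion in the Lie algebra of the group $G$ of current-conserving matrices, $g^\dagger Jg=J$. Its Hermitian part $Y=(X+X^\dagger)/2$ anticommutes with $J$ and describes backscattering. In Secs. III A and VI A we also allow scatterers $\psi\to g_j\psi$ at Poisson points, with independent identically distributed $g_j\in G$. The transfer matrix from $x$ to $y$ is $T(y,x)\in G$. Note that $\|g^{-1}\|=\|g\|$ on $G$.

A vector is *null* if it carries no current, $v^\dagger Jv=0$. An $N$-dimensional subspace $\Lambda$ is *Lagrangian* if $v^\dagger Jv'=0$ for all $v,v'\in\Lambda$. A *flag* is a pair $(\Lambda,v)$ with $v$ a unit vector in $\Lambda$.

Let $\mathcal K$ be the group of unitary elements of $G$. They commute with $J$ and include $e^{J\varphi}$. If $e_1=v,\dots,e_N$ is an orthonormal basis of $\Lambda$, the columns $e_1,\dots,e_N,Je_1,\dots,Je_N$ form an element of $\mathcal K$. Hence $\mathcal K$ is transitive on flags. By Witt's theorem every null vector lies in a Lagrangian subspace, so $\mathcal K$ is also transitive on unit null vectors. "Uniform" will mean $\mathcal K$-invariant.

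The wire is closed by requiring $\psi$ to lie in a Lagrangian subspace at each end. We take these two walls to be uniform and independent of each other and of the disorder. Equivalently, their reflection matrices belong to the circular ensemble.

The wire is *isotropic* if $V_0=0$ and the distributions of $X$ and $g_j$ are invariant under conjugation by $\mathcal K$. The standard example is the Dorokhov–Mello–Pereyra–Kumar (DMPK) wire [16]. It has no point scatterers, and

$$Y=\begin{pmatrix}Y_1&Y_2\\ Y_2&-Y_1\end{pmatrix},\qquad \overline{(dY_i)_{nn}^2}=\frac{dx}{\gamma l},\qquad \gamma=\beta N+2-\beta,\tag{2.2}$$

where $dY_1,dY_2$ are independent matrices from the Gaussian ensemble of index $\beta$. A slice $dx$ then reflects with mean probability $dx/l$ per channel. We put $\xi=\gamma l/2$. The length called $\xi$ in [4] is $Nl$, which agrees with ours for $\beta=2$.

For a normalized eigenfunction, let $p(x)=|\psi(x)|^2$ be the intensity integrated over the cross-section, and let $\mathbf n=\psi/|\psi|$. The wave function at a given point of the cross-section is a real linear combination of the components of $\psi$. In an isotropic wire we may rotate it into the first component, so the local intensity is

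$$u=\chi\,p(0)/S,\qquad \chi=2N|n_1(0)|^2.\tag{2.3}$$

Averages and probabilities refer to states at energy $E$:

$$\langle F\rangle=\overline{\sum\nolimits_\alpha\delta(E-E_\alpha)F(\psi_\alpha)}\Big/\,\overline{\sum\nolimits_\alpha\delta(E-E_\alpha)},\tag{2.4}$$

where the bar is the average over disorder and walls. The distribution of $u$ is denoted $\mathcal P(u)$.

For $N\to\infty$ and $\beta=1,2$, the $\sigma$-model gives $\ln\mathcal P(u)\simeq-2\beta\sqrt{NlSu}$ at large $u$. The mean profile at given $u$ is [4]

$$\langle p(x)\rangle_u\simeq\frac{\xi_{ef}}{2(|x|+\xi_{ef})^2},\qquad \xi_{ef}=\sqrt{\frac{Nl}{Su}},\tag{2.5}$$

for $l\ll|x|,\xi_{ef}\ll\min(L,\xi)$. For a long chain, $N=S=1$, one has instead [9–11]

$$\mathcal P(u)=\frac{2\xi}{Lu}\,e^{-2\xi u}.\tag{2.6}$$

## III. Anomalously localized states in isotropic wires

### A. Exact distribution of the eigenfunction

#### 1. Averaging over a phase shift

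We begin with a matrix version of spectral averaging, a standard tool for one channel [12,17]. Fix a sample and a cross-section $x$. Let $\Lambda_-(E)$ and $\Lambda_+(E)$ consist of the values at $x$ of the solutions obeying the left and the right boundary condition. Both subspaces are Lagrangian. Insert a phase shifter, $\psi(x+0)=e^{J\varphi}\psi(x-0)$, with $0\le\varphi<\pi$. Then $E$ is a level exactly when $e^{J\varphi}\Lambda_-$ intersects $\Lambda_+$ nontrivially.

Rotate so that $\Lambda_-=\{(z,0)\}$. A generic $\Lambda_+$ is $\{(z,Rz)\}$ with $R$ Hermitian, and the condition says that $\tan\varphi$ is an eigenvalue of $R$. There are therefore $N$ solutions $\varphi_j(E)$, with unit vectors $v_j\in\Lambda_-$ such that $e^{J\varphi_j}v_j\in\Lambda_+$. *These depend on the sample only through $\Lambda_-$ and $\Lambda_+$.* Below, $\Lambda_+$ will be uniform and independent of $\Lambda_-$. By analyticity in $E$, the $\varphi_j$ are then almost surely distinct outside a discrete set of energies.

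Two eigenfunctions with parameters $(E,\varphi)$ and $(\tilde E,\tilde\varphi)$ satisfy $(\psi^\dagger J\tilde\psi)'=(E-\tilde E)\psi^\dagger\tilde\psi$. The quantity $\psi^\dagger J\tilde\psi$ vanishes at the walls and, to first order, jumps by $-(\tilde\varphi-\varphi)p(x)$ at the shifter. Integrating over the wire gives $d\varphi_j/dE=-1/p(x)$. A change of variables from $\varphi$ to $E$ now yields

$$\int_0^\pi d\varphi\sum_\alpha\delta(E-E_\alpha)\,p_\alpha(x)F(p_\alpha)=\sum_{j=1}^NF(p_j),\tag{3.1}$$

where $p_j$ is the normalized intensity of the solution built from $v_j$.

Suppose that the part of the sample to the right of $x$, wall included, has a $\mathcal K$-invariant distribution. The substitution $\psi\to e^{-J\varphi}\psi$ in that part removes the shifter and changes neither $p$ nor the ensemble. Consequently

$$\overline{\sum\nolimits_\alpha\delta(E-E_\alpha)\,p_\alpha(x)F(p_\alpha)}=\frac1\pi\,\overline{\sum\nolimits_jF(p_j)}.\tag{3.2}$$

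This is an identity of densities in $E$, and its right side defines the average at each individual energy.

#### 2. Independence of the increments

Consider the right half of an isotropic sample. For a unit vector $v\in\Lambda_+$, put $\theta_v(y)=\ln|T(y,x)v|^2$, $y\ge x$. Rotating the half-wire by $k\in\mathcal K$ preserves its distribution and takes $\Lambda_+$ to $k\Lambda_+$. The function $\theta_{kv}$ of the rotated half-wire equals $\theta_v$ of the original one.

Hence $\Lambda_+$ is uniform, and the conditional distribution of $\theta_v$ at given $\Lambda_+$ is the same for the flags $(\Lambda_+,v)$ and $(k\Lambda_+,kv)$. By transitivity it is the same for all flags. We call it $Q_x^+$, and define $Q_x^-$ likewise. We have proved the following property.

(∗) *If $v\in\Lambda_+$ is chosen as a function of $\Lambda_+$ and of variables independent of the half-wire, then $\theta_v$ has distribution $Q^+_x$. It is independent of $\Lambda_+$ and of those variables.*

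We use (∗) twice. First, the vectors $v_j$ and $e^{J\varphi_j}v_j$ are functions of $\Lambda_\pm$, and the two half-wires are independent. So the left and right halves of $\theta=\ln[p_j/p_j(x)]$ are independent, with distributions $Q_x^\mp$. Denoting the average over them by $\mathbf E_x$, we get

$$\overline{\sum\nolimits_\alpha\delta(E-E_\alpha)\,p_\alpha(x)F(p_\alpha)}=\frac N\pi\,\mathbf E_xF(e^\theta/A),\qquad A=\int_{-L_-}^{L_+} e^{\theta(y)}dy.\tag{3.3}$$

Second, take $y>x$. The function $\theta$ on $[x,y]$ and the direction of the solution at $y$ are determined by the subspace $\Lambda_+$ at $y$ and by data to the left of $y$. Applying (∗) at $y$, we see that the continuation $\theta(\cdot)-\theta(y)$ is independent of $\theta$ on $[x,y]$. Thus *$\theta$ has independent increments on each side of $x$*. Its distribution does not depend on $E$, because the substitution $\psi\to e^{JEx}\psi$ removes $E$ and only conjugates the disorder by elements of $\mathcal K$.

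Setting $F=1$ in (3.3) shows that the mean local density of states is $N/\pi$ everywhere. Setting $F=p(y)/p(x)$ then gives $\mathbf E_xe^{\theta(y)}=1$. Finally, a rotation of the whole sample preserves $p$ and rotates $\mathbf n$. So $\mathbf n(0)$ is a uniform unit null vector, independent of the entire function $p$. Writing $\mathbf E=\mathbf E_0$ and replacing $F$ by $F/p(0)$, we arrive at

$$\big\langle F(p,\mathbf n(0))\big\rangle=\frac1L\,\mathbf E\big[A\,F(e^\theta/A,\mathbf n)\big].\tag{3.4}$$

This holds for every $N$, $\beta$, $L_\pm$ and every strength of the scatterers.

#### 3. The DMPK wire

Here $\theta$ is continuous and has independent increments, so it is Gaussian by Lévy's theorem. The relation $\mathbf Ee^\theta=1$ makes its mean equal to minus half its variance. The variance equals the quadratic variation.

By (2.1), the noise in $d\theta$ is $2\mathbf n^\dagger dY\mathbf n$. Rotating $\mathbf n$ into the first basis vector and using (2.2), we find the quadratic variation $4|x|/\gamma l$. It does not matter that the initial vector depends on the disorder: $|Tv|^2$ is linear in the entries of $T^\dagger T$, so this pathwise identity holds for all null $v$ at once. Therefore

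$$\theta(\pm r)=\sqrt{2/\xi}\,B_\pm(r)-r/\xi,\qquad r\ge0,\tag{3.5}$$

with independent standard Brownian motions $B_\pm$. The Brownian envelope, known for $N=1$ [10,12] and $N=\infty$ [6], is thus exact for every $N$. The rest of this section concerns the DMPK wire.

### B. Distribution of local amplitudes

The local factor in (2.3) is evaluated in the Appendix:

$$\chi=2Nt_1t_2,\qquad t_1\sim\mathrm{Beta}\Big(\frac\beta2,\frac{\beta(N-1)}2\Big),\qquad t_2\sim\mathrm{Beta}\Big(\frac{\gamma-1}2,\frac{\gamma-1}2\Big),\tag{3.6}$$

with independent $t_1,t_2$, and $t_1=1$ for $N=1$. Let $f$ be the density of $\chi$. Then (3.4) gives

$$\mathcal P(u)=\frac SL\,\mathbf E\big[A^2f(SuA)\big],\qquad \langle F(p)\rangle_u=\frac{\mathbf E[A^2f(SuA)\,F(e^\theta/A)]}{\mathbf E[A^2f(SuA)]}.\tag{3.7}$$

The second formula contains all multipoint correlations of the ALS intensity. For $\beta=2$ and $N\to\infty$ we have $f(\chi)=e^{-\chi}$, and (3.7) is the Feynman–Kac form of the transfer-matrix solution of [4].

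From now on let $L_\pm\to\infty$. On $u\ge u_0>0$ the weight $A$ in (3.4) is bounded by $2N/Su_0$, so the limit may be taken under the average. Write $A=A_-+A_+$ for the contributions of the two sides. By Dufresne's identity [18], $\xi/A_\pm$ are independent exponential variables of unit mean.

The event $\xi/A>a$ means that both variables exceed $a$ and that $(\xi/A_+-a)(\xi/A_--a)>a^2$. Its probability is

$$e^{-2a}\int_0^\infty e^{-y-a^2/y}dy=2ae^{-2a}K_1(2a).$$

Differentiating and including the weight $A/L$, we obtain

$$\mathcal P(u)=\frac{4S\xi^2}{L}\,\mathbf E\Big\{\frac{e^{-z}}{\chi}\big[K_0(z)+K_1(z)\big]\Big\},\qquad z=\frac{2\xi Su}{\chi}.\tag{3.8}$$

For the moments it is convenient to write

$$\xi/A=s_0(1-s_0)\,\zeta,\qquad s_0=A_-/A,\qquad \zeta=\xi/A_++\xi/A_-.\tag{3.9}$$

Here $s_0$ is uniform on $[0,1]$, and $\zeta$ is an independent gamma variable of shape 2. With $(a)_q=\Gamma(a+q)/\Gamma(a)$, we find for $q\ge1$

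$$SL\langle u^q\rangle=(S\xi)^{1-q}\,\frac{\Gamma(q)^2\Gamma(q+1)}{\Gamma(2q)}\,(2N)^q\,\frac{(\beta/2)_q\,\big((\gamma-1)/2\big)_q}{(\beta N/2)_q\,(\gamma-1)_q}.\tag{3.10}$$

For $N=S=1$ this equals $(2\xi)^{1-q}\Gamma(q)$, in agreement with (2.6). For $q=2$ and $N\to\infty$ it equals $(\beta+2)/(3\beta S\xi)$, in agreement with the thick-wire distributions quoted in [4].

### C. Form and fluctuations of an anomalously localized state

The weight in (3.7) involves $\theta$ only through $A_\pm$. We therefore condition on these two lengths, following Matsumoto and Yor [19].

On the right side, let $m(r)=\int_r^\infty e^\theta$. Given $\theta(r)$, this variable has the density $h=\xi e^\theta m^{-2}\exp(-\xi e^\theta/m)$. Conditioning on $A_+$ is a Doob transformation, which adds $(2/\xi)\partial_\theta\ln h$ to the drift:

$$d\theta=\sqrt{2/\xi}\,d\hat B+\Big(\frac1\xi-\frac{2e^\theta}{m}\Big)dr,\qquad dm=-e^\theta dr,\qquad m(0)=A_+.\tag{3.11}$$

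It follows that $\hat\theta=\theta-2\ln(m/A_+)$ is a Brownian motion with drift $+1/\xi$, whatever the value of $A_+$. Moreover $e^{\hat\theta}=A_+^2\,d(1/m)/dr$, which can be integrated to find $m$. The result is

$$p(\pm r)=\frac1{A_++A_-}\;\frac{e^{\hat\theta_\pm(r)}}{\Big[1+A_\pm^{-1}\int_0^re^{\hat\theta_\pm}\Big]^2},\qquad \hat\theta_\pm(r)=\sqrt{2/\xi}\,\hat B_\pm(r)+\frac r\xi.\tag{3.12}$$

The Brownian motions $\hat B_\pm$ are independent of each other, of $A_\pm$ and of $u$. The amplitude enters only through the joint density of the two lengths,

$$\mathcal P(A_+,A_-\,|\,u)\propto A^2f(SuA)\,(A_+A_-)^{-2}\,e^{-\xi/A_+-\xi/A_-}.\tag{3.13}$$

Equations (3.12) and (3.13) are exact for all $u$ and $r$.

If $A\ll\xi$, the density (3.13) at given $A$ is concentrated at $A_+=A_-\equiv\xi_{ef}$. For $r\ll\xi$ we have $\hat\theta\simeq0$, and (3.12) reduces to the profile in (2.5). That profile thus describes each individual ALS. For $r\to\infty$, (3.12) gives $\ln p\simeq-r/\xi$.

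The fluctuations around the profile follow by linearizing (3.12):

$$\delta\ln p=\sqrt{2/\xi}\int_0^r\Big[1-\frac{2(r-r')}{r+A_\pm}\Big]d\hat B_\pm(r').$$

At given $A_\pm$, and to leading order in $r/\xi$, they are Gaussian with

$$\mathrm{var}\,\ln p(\pm r)=\frac{2r}{3\xi}\,\frac{r^2+3A_\pm^2}{(r+A_\pm)^2}.\tag{3.14}$$

In the $1/r^2$ wing this is one third of the variance $2r/\xi$ for an unconditioned state.

### D. Crossover to the ballistic regime

Let $N\to\infty$ at fixed $w=Sul/N$, so that $\xi_{ef}$ is comparable to $l$. The density of $t=\chi/2N$ is $(1-t)^{\beta N}e^{o(N)}$ (see the Appendix). The Bessel factor in (3.8) behaves as $e^{-2z}=e^{-\gamma w/t}$. By Laplace's method we must minimize $w/t-\ln(1-t)$, which gives $t^2=w(1-t)$.

Putting $w=4\sinh^2\eta$, we have $t=1-e^{-2\eta}$. Since $\xi_{ef}=A/2=Nt/Su$,

$$\ln[L\mathcal P(u)]=-\beta N\big(e^{2\eta}-1+2\eta\big)+o(N),\qquad \xi_{ef}=\frac{l}{e^{2\eta}-1}.\tag{3.15}$$

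For $w\ll1$ this reproduces the $\sigma$-model exponent and the length in (2.5). For $w\gg1$ it gives $\ln\mathcal P\simeq-\beta lSu$ and $\xi_{ef}\simeq N/Su$.

The mechanism is simple. A large $u$ is the product of a narrow envelope and a local peak of height $\chi$. With $N$ channels this peak cannot exceed $2N$. Once it saturates, any further growth of $u$ must come from the envelope alone.

## IV. Generalization to anisotropic wires

We now allow arbitrary $V_0$ and an anisotropic covariance of $X$, with no point scatterers. The values of $N$, $E$ and $L_\pm$ are fixed. Write $Y$ for the backscattering accumulated over unit length, and define

$$\sigma^2(v)=\overline{(v^\dagger Yv)^2},\qquad \sigma_*^2=\max_{|v|=1}\sigma^2(v),\qquad \xi_*=\frac1{2\sigma_*^2}.\tag{4.1}$$

We make two assumptions:

(i) The Hermitian and anti-Hermitian parts of $X$ are independent. This holds whenever the backscattering phase is random, because conjugation by $J$ reverses the first part and fixes the second.

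(ii) Every standing wave is backscattered: $\sigma^2(v)>0$ for all unit null $v$.

We shall prove that

$$\lim_{P\to\infty}\frac1P\ln\mathrm{Prob}\{p(0)\ge P\}=-4\xi_*,\tag{4.2}$$

and that, for every $\delta>0$,

$$\mathrm{Prob}\Big\{\int|p-p_*|\,dx>\delta\;\Big|\;p(0)\ge P\Big\}\to0,\qquad p_*(x)=\frac{P}{(1+2P|x|)^2},\tag{4.3}$$

exponentially fast in $P$. The function $p_*$ is the profile (2.5) with $\xi_{ef}=1/2P$.

### A. Reduction to an initial value problem

Let $\mathbf P_0$ be the ensemble in which the walls are ignored. In it, Eq. (2.1) is solved in both directions from a uniform unit null vector at $x=0$, independent of $X$. We compare it with the eigenfunction ensemble. Put $M=\max_x\|T(x,0)\|\ge1$. All moments of $M$ are finite, since (2.1) is a linear stochastic equation.

Equation (3.2) applies at $x=L_+$, where only the uniform wall lies to the right. By invariance of that wall, a randomly chosen $v_j$ is uniform on the unit sphere of $\Lambda_-$. At fixed $X$, the subspace $\Lambda_-$ is the image of the uniform left wall under $T(L_+,-L_-)$. The density of the flag $(\Lambda_-,v_j)$ is therefore a Jacobian of the action of $G$ on Lagrangian subspaces. Transporting the flag to $x=0$ multiplies it by a Jacobian of the action on flags.

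Both spaces are compact. By the polar decomposition, any $g\in G$ is a product of at most $2+\ln\|g\|$ elements of a fixed compact set. Its Jacobians therefore lie between $(2\|g\|)^{-c}$ and $(2\|g\|)^c$ for a constant $c$. To remove the weight $p(L_+)$ in (3.2) we also need the factor $1/p(L_+)$, which lies between $LM^{-4}$ and $LM^4$.

It follows that $\mathrm{Prob}(\Omega)=\int_\Omega W\,d\mathbf P_0$ for every event $\Omega$ concerning $p$, where $W$ and $1/W$ are bounded by a constant times a power of $M$. Hölder's inequality gives, for every $a>1$,

$$C_a^{-1}\,\mathbf P_0(\Omega)^a\le\mathrm{Prob}(\Omega)\le C_a\,\mathbf P_0(\Omega)^{1/a}.\tag{4.4}$$

Exponential rates are thus the same in the two ensembles, and we may work with $\mathbf P_0$.

### B. Upper bound and shape of the state

Let $\theta=\ln[p/p(0)]$. Given the initial vector, the two sides are independent. On each of them, with $r=|x|$, Itô's formula gives

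$$d\theta=2\mathbf n^\dagger dY\mathbf n+O(1)\,dr.\tag{4.5}$$

The drift is bounded, and the quadratic variation is at most $2\,dr/\xi_*$.

Normalize $p_*$ on the wire, which changes it by a factor $1+O(1/P)$, and consider $Z=-\int p_*\theta\,dx$. Integration by parts gives

$$Z=-\sum_\pm\int_0^{L_\pm}k_\pm(r)\,d\theta(\pm r),\qquad k_\pm(r)=\int_r^{L_\pm}p_*\le\frac{1+o(1)}{2(1+2Pr)}.$$

The drift contributes $O(P^{-1}\ln P)$ to $Z$. The martingale part has quadratic variation at most $[1+o(1)]/(2\xi_*P)$. The exponential martingale inequality yields, for fixed $z>0$,

$$\mathbf P_0(Z\ge z)\le\exp\{-[\xi_*z^2+o(1)]P\}.\tag{4.6}$$

Now introduce the relative entropy $D=\int p_*\ln(p_*/p)\,dx\ge0$. Since $\int p_*\ln p_*\,dx=\ln P-2+o(1)$, we have the identity

$$Z=2+D+\ln[p(0)/P]+o(1),\tag{4.7}$$

with a nonrandom remainder. Combining (4.6) and (4.7), we obtain for $\delta\ge0$

$$\mathbf P_0\{p(0)\ge P,\ D\ge\delta\}\le\exp\{-[\xi_*(2+\delta)^2+o(1)]P\}.\tag{4.8}$$

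The case $\delta=0$ is the upper bound in (4.2). Pinsker's inequality gives $\int|p-p_*|\le\sqrt{2D}$. Hence (4.3) follows from (4.8) once the matching lower bound is proved.

### C. Lower bound

Define the Hermitian matrix $C(v)=\overline{(v^\dagger Yv)\,Y}$, so that $v^\dagger C(v)v=\sigma^2(v)$. At a maximizer $v_*$ in (4.1), stationarity gives $C(v_*)v_*=\sigma_*^2v_*$. Since $C$ anticommutes with $J$, the vector $Jv_*$ has the opposite eigenvalue and is orthogonal to $v_*$. Thus $v_*$ is null.

Fix $\epsilon>0$, and put $P'=(1+\epsilon)P$ and $\theta_*(r)=-2\ln(1+2P'r)$. We construct an ensemble $\mathbf P_1$ in which the ALS is typical. Its initial vector is uniform among the unit null vectors within distance $1/P$ of $v_*$. On each side, the noise is tilted by the Girsanov exponential of $\int\mu\,\mathbf n^\dagger dY\mathbf n$, with $\mu=\theta_*'/2\sigma^2(\mathbf n)$. By (ii) this tilt is bounded at fixed $P$. By (i) it adds exactly the drift $\mu C(\mathbf n)$ to $X$, and hence the drift $\theta_*'$ to $\theta$.

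Under $\mathbf P_1$, the difference $\theta-\theta_*$ has bounded drift and bounded diffusion coefficient, uniformly in $P$. The mean of $|e^{\theta-\theta_*}-1|$ is therefore $O(\sqrt r)$, and $P'\int e^\theta dx\to1$ in probability. Since $p(0)=1/\int e^\theta dx$, we conclude that $\mathbf P_1\{p(0)\ge P\}\to1$.

In the variable $y=P'r$, the relative entropy of $\mathbf P_1$ with respect to $\mathbf P_0$ is

$$H=2P'\sum_\pm\int_0^{P'L_\pm}\frac{dy}{(1+2y)^2}\,\big\langle\sigma^{-2}(\mathbf n)\big\rangle_{\mathbf P_1}+O(\ln P).\tag{4.9}$$

Up to a drift $O(1/P)$ and a noise $O(P^{-1/2})$, the direction obeys

$$\frac{d\mathbf n}{dy}=-\frac2{1+2y}\Big[\frac{C(\mathbf n)}{\sigma^2(\mathbf n)}-1\Big]\mathbf n.$$

The right side is Lipschitz on unit null vectors and vanishes at $v_*$. By Gronwall's inequality, $\mathbf n(y)\to v_*$ in probability for each fixed $y$. The vector $\mathbf n$ stays null by current conservation, so $\sigma^{-2}(\mathbf n)$ is bounded. Dominated convergence then gives $H/P'\to2/\sigma_*^2=4\xi_*$.

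The entropy inequality $\ln\mathbf P_0(\Omega)\ge-(H+\ln2)/\mathbf P_1(\Omega)$, followed by $\epsilon\to0$, completes the proof of (4.2) and (4.3).

### D. Examples

For the DMPK wire $\xi_*=\xi$. Equation (4.3) then shows that the profile (2.5) holds at every length, including metallic samples.

As a model with local disorder, take $N$ chains with $\beta=1$. Let each have its own independent noise of the one-channel form (2.2), and let $V_0$ contain arbitrary hopping between them. If $v^{(n)}$ is the part of $v$ on chain $n$, then $\sigma^2(v)=\sum_n|v^{(n)}|^4/2l$. Both assumptions hold, and the maximum is attained on a single chain. Hence

$$\xi_*=l\tag{4.10}$$

for any $N$ and any hopping, whereas the isotropic wire with the same $l$ has $\xi=(N+1)l/2$. The extreme states have the same shape in the two models, but the exponents of their probabilities differ by the factor $(N+1)/2$.

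## V. States responsible for the asymptotics of other quantities

It was pointed out in [4] that the shape of an ALS depends on the quantity it maximizes. For the long DMPK wire this dependence can be worked out for a whole family of quantities.

### A. Gaussian representation of the intensity

Let $F$ be a quantity that does not depend on the position of the state. By (3.3), $\langle F\rangle=\int dx\,\langle p(x)F\rangle=L^{-1}\int dx\,\mathbf E_xF$. For a long wire this tends to $\mathbf EF$.

We use the accumulated probability $s=\int_{-\infty}^xp$ as a coordinate; this is Lamperti's time change. In the clock $e^\theta dr$, Eq. (3.11) says that $z=\xi e^\theta$ is a diffusion with generator

$$z\,\partial_z^2+(2-2z/m)\,\partial_z,$$

where $m$ is the remaining time. This is the generator of the squared modulus of a Brownian bridge in $\mathbb C^2$ ending at the origin [20]. It is unchanged when $z$ and the clock are both divided by $A$, which turns them into $\xi p$ and $s$.

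Thus, given $s_0=s(0)$ and $p(0)$, the function $\xi p$ consists of two independent squared bridges of durations $s_0$ and $1-s_0$. By (3.9), their common starting value has exactly the distribution of a squared bridge of unit duration at time $s_0$. The Markov property gives

$$\xi p=|b(s)|^2,\qquad dx=ds/p.\tag{5.1}$$

Here $b$ is a Brownian bridge in $\mathbb C^2$ with $b(0)=b(1)=0$ and $\mathbf E|b(s)|^2=2s(1-s)$.

### B. Inverse participation ratios

For $q>1$, the inverse participation ratio of the envelope is

$$I_q=\int p^q\,dx=\xi^{1-q}\int_0^1|b|^{2q-2}ds.$$

By Schilder's theorem [21], $b$ obeys a large deviation principle in the uniform norm with action $\int|b'|^2ds$. Therefore, as $I\to\infty$,

$$\ln\mathrm{Prob}\{I_q\ge I\}=-[\lambda_q+o(1)]\,\xi I^{1/(q-1)},\qquad \lambda_q=\min_\phi\frac{\int\phi'^2ds}{\big(\int\phi^{2q-2}ds\big)^{1/(q-1)}},\tag{5.2}$$

and the conditioned states concentrate on the minimizers. Here $\phi\ge0$ is proportional to $|b|$ and vanishes at both ends.

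The minimum can be found by a classical argument [22]. Normalize $\max\phi=1$, and put $\mathcal I=\int\phi^{2q-2}ds$ and $\kappa_q=\int_0^1\sqrt{1-y^{2q-2}}\,dy$. The Cauchy–Schwarz inequality gives

$$(1-\mathcal I)\int\phi'^2ds\ge\Big(\int|\phi'|\sqrt{1-\phi^{2q-2}}\,ds\Big)^2\ge4\kappa_q^2.$$

The product $(1-\mathcal I)\,\mathcal I^{1/(q-1)}$ is largest at $\mathcal I=1/q$. Equality throughout requires a single rise and fall with $|\phi'|=c_q\sqrt{1-\phi^{2q-2}}$, where $c_q=2\kappa_qq/(q-1)$. Integration by parts shows that $\int_0^1(1-y^{2q-2})^{-1/2}dy=c_q/2$. The rise and fall therefore fill the unit interval exactly, so the minimizer exists and is unique. We obtain

$$\lambda_q=\frac{4\kappa_q^2}{q-1}\,q^{q/(q-1)}.\tag{5.3}$$

Returning to the coordinate $x$, measured from the center of the state, we find the optimal shape

$$p=p_m\phi^2,\qquad p_m=(qI)^{1/(q-1)},\qquad |x|=\frac1{c_qp_m}\int_\phi^1\frac{dy}{y^2\sqrt{1-y^{2q-2}}}.\tag{5.4}$$

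For $q=2$ we have $\lambda_2=\pi^2$, and (5.4) is a Lorentzian. These are the exponent of [5] and the shape announced in [4], where the inverse participation ratio corresponds to $2I_2/S$. For $q\to\infty$ we have $\lambda_q\to4$, and (5.4) tends to the cusp (2.5). The two shapes found in [4] thus belong to one family, all members of which have $1/x^2$ wings.

## VI. Additional comments

### A. Strong point scatterers

The white-noise character of the disorder is essential for (4.2). Consider an isotropic wire of fixed length with $X=0$ and point scatterers of density $\varrho$, all with $\|g_j\|^2=e^\Delta>1$.

Applying Sec. III A at fixed positions of the scatterers, we see that $\theta$ is piecewise constant. Its jumps are independent of each other and of the positions, are identically distributed on each side, and lie in $[-\Delta,\Delta]$. They come arbitrarily close to $-\Delta$ with positive probability. Indeed, the direction most contracted by $g_j$ is null, and the incident direction has a positive density among null vectors. By (3.4),

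$$\mathrm{Prob}\{p(0)\ge P\}=L^{-1}\mathbf E[A;\,A\le1/P].$$

Let $d_0,d_1,\dots$ be the successive gaps between the origin and the scatterers on one side. On the $j$th gap $e^\theta\ge e^{-j\Delta}$. So $A\le1/P$ forces $d_j\le e^{j\Delta}/P$ for all $j\le\Delta^{-1}\ln P-O(1)$. The probability of this is at most

$$\prod_j(\varrho e^{j\Delta}/P)=\exp[-\ln^2P/2\Delta+O(\ln P)].$$

Conversely, take $0<\Delta'<\Delta$ and $k=\lceil\ln(4LP)/\Delta'\rceil$. Require exactly $k$ scatterers on this side, all with jumps below $-\Delta'$. Require also that $d_j$ lie between one half and one times $e^{j\Delta'}/4kP$ for $j<k$. Then $1/8kP\le A_\pm\le1/2P$, and the probability is $\exp[-\ln^2P/2\Delta'+O(\ln P\ln\ln P)]$.

Combining the two sides and letting $\Delta'\to\Delta$, we find

$$\ln\mathrm{Prob}\{p(0)\ge P\}=-[1+o(1)]\,\Delta^{-1}\ln^2P.\tag{6.1}$$

The far tail is thus log-normal for every $N$. A similar behavior is known for exponential functionals of the Poisson process [23].

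### B. Limits of validity

Equation (2.1) describes slowly varying amplitudes, so it applies to a real waveguide only while $\xi_{ef}$ is large compared with the wavelength. We have assumed equal channel velocities and uniformly distributed walls. In Sec. IV the limit $P\to\infty$ is taken at fixed $N$ and $L$, and the crossover from the diffusive range in an anisotropic wire is not determined. The statements of [4] about diffusive samples in two and three dimensions are not addressed here.

## VII. Summary

We have found the exact distribution of the eigenfunction intensity in an isotropic wire with any number of channels, any length and any Wigner–Dyson symmetry. For weak scatterers the envelope is a geometric Brownian motion. Apart from the localization length, the number of channels enters only through the local factor (3.6). The one-channel and $\sigma$-model results are two limits of this solution. In a long wire an ALS is given by the explicit transformation (3.12) of two Brownian motions, and Eq. (3.15) follows it into the ballistic regime.

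The saddle-point profile does not depend on isotropy. It describes the states of extreme intensity in every white-noise wire satisfying the two assumptions of Sec. IV. Their probability is not universal: it is set by the most strongly backscattered mode, and it becomes log-normal for strong point scatterers. For the inverse participation ratios, the tails and optimal shapes are given by (5.2)–(5.4).

## Appendix. Distribution of the local factor

Write $\psi=(z_1,z_2)$, with $N$ entries in each part. The null condition is $\mathrm{Im}\,z_1^\dagger z_2=0$, which amounts to $\beta-1$ real equations. The measure

$$\delta(\mathrm{Im}\,z_1^\dagger z_2)\,e^{-|z_1|^2-|z_2|^2}\,dz_1dz_2$$

is $\mathcal K$-invariant, so under it $\mathbf n=\psi/|\psi|$ is uniform.

At given $z_1$, the delta function removes $\beta-1$ real components of $z_2$ and produces the factor $|z_1|^{1-\beta}$. Hence $|z_1|^2$ and $|z_2|^2$ are independent gamma variables, each of shape $(\beta N-\beta+1)/2=(\gamma-1)/2$. The direction of $z_1$ is uniform on its sphere and independent of both. Then $|n_1|^2=t_1t_2$, where $t_1=|(z_1)_1|^2/|z_1|^2$ and $t_2=|z_1|^2/|\psi|^2$ have the distributions (3.6).

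For large $N$ the densities of $t_1$ and $t_2$ are $(1-t_1)^{\beta N/2}$ and $[4t_2(1-t_2)]^{\beta N/2}$, up to factors $e^{o(N)}$. At fixed $t=t_1t_2$ their product is $[4(t_2-t)(1-t_2)]^{\beta N/2}$. Its maximum over $t_2$ is $(1-t)^{\beta N}$, as used in Sec. III D.
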